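\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rt}{\operatorname{Re}\operatorname{Tr}}
\newcommand{\uone}{\mathrm{U}(1)}
\newcommand{\sutwo}{\mathrm{SU}(2)}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{The range of couplings for the Proca limit of\\ lattice Yang--Mills--Higgs theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
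Consider lattice Yang--Mills--Higgs theory with complete symmetry breaking, gauge coupling $g$, Higgs length $\alpha$ and lattice spacing $\ve$ proportional to $\alpha g$. Chatterjee proved that the $\sutwo$ gauge field converges to a massive Gaussian field, the Proca field, when $g=O(\ve^{50d})$. Rajasekaran, Yakir and Zhou treated other compact groups under a similar condition. We find the exact range in every dimension $d\ge3$ and for every compact matrix group: the orthogonal projection of the gauge field on the Lie algebra converges to the Proca field of the expected mass if and only if $g=o(\ve)$. In $d=2$ we prove convergence when $g=o(\ve/\sqrt{\log(1/\ve)})$. For the stereographic and logarithmic coordinates of the earlier papers, in $d\ge3$, it suffices that $g$ be at most a small multiple of $\ve/\sqrt{\log(1/\ve)}$. This order is optimal for the stereographic projection of $\uone$ theory. The main tool is a nonlinear form of Gaussian domination.
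\end{abstract}

\tableofcontents

\section{Lattice Yang--Mills--Higgs theory and the Proca field}

In the Higgs mechanism, a gauge field becomes massive through its interaction with a scalar field. Chatterjee \cite{C} verified this for a continuum limit of a non-Abelian lattice theory, with a gauge coupling that vanishes like a very high power of the lattice spacing. He asked how far this restriction can be relaxed. This paper addresses that question. We begin with the model and its limit.

\subsection{Definition}
Let $d\ge 2$, and let $G$ be a closed subgroup of $\mathrm{U}(N)$ with Lie algebra $\fg\ne\{0\}$. We regard complex $N\times N$ matrices as a real Euclidean space, with $\ip{A,B}=\rt(A^*B)$ and norm $\|\cdot\|$. Let $P$ be the orthogonal projection on $\fg$. It commutes with conjugation by $G$, and $P(A^*)=-P(A)$.

A configuration on the torus $(\Z/2L\Z)^d$ consists of elements $U_e\in G$ on the edges and $\phi_x\in G$ on the sites. Reversing an edge inverts $U_e$, and $U_\gamma$ denotes the ordered product along a path $\gamma$. Given $g,\alpha>0$, the configuration has density proportional to
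\begin{equation}\label{model}
\exp\biggl(\frac1{g^2}\sum_p\rt U_p+\alpha^2\sum_{e=(x,y)}\rt(\phi_x^*U_e\phi_y)\biggr)
\end{equation}
with respect to product Haar measure. The sums run over plaquettes and positively oriented edges. The gauge field in unitary gauge is $V_e:=\phi_x^*U_e\phi_y$. Its density is proportional to $e^{-H}$, where
\[
H(V):=-\frac1{g^2}\sum_p\rt V_p-\alpha^2\sum_e\rt V_e .
\]
From now on, the law of $V$ is any subsequential weak limit of these laws as $L\to\infty$. It is invariant under the symmetries of $\Z^d$.

This is the model of \cite{RYZ}. For $G=\uone$ it is the Abelian model of \cite{C}. For $G=\sutwo$ it is the non-Abelian model of \cite{C}, whose Higgs length is $\sqrt2$ times our $\alpha$; see \cite[Lemma 5.4]{C}.

\subsection{Coordinates and rescaling}\label{coordsec}
Write $B=(V-V^*)/2$ for $V\in G$. A \emph{chart} is a measurable map $\chi:G\to\fg$ such that $\|\chi\|^s$ is Haar integrable for some $s>0$, and
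\begin{equation}\label{chart}
\chi(V)=P(B+c_3B^3+c_5B^5+\cdots)\quad\text{near } V=I
\end{equation}
for a real power series with positive radius of convergence. The chart is \emph{polynomial} if the series terminates and \eqref{chart} holds on all of $G$. There are three main examples.
\begin{itemize}
\item The orthogonal projection $\chi=P$. For $\uone$ and $\sutwo$ this is $(V-V^*)/2$.
\item The stereographic projection of $\uone$ or $\sutwo$ used in \cite{C}. With the normalization of that paper, it is $2(V-I)(V+I)^{-1}$ written in an orthonormal basis of $\fg$.
\item The logarithm used in \cite{RYZ}, set to zero outside a small neighborhood of $I$.
\end{itemize}
For a $\fg$-valued Schwartz $1$-form $f=\sum f_i\,dx_i$ and $\ve>0$, let
\[
Z^\chi(f):=\ve^{-(d-2)/2}\sum_{x\in\Z^d}\sum_{i=1}^d\Bigl\langle\frac1g\chi(V_{(x,x+e_i)}),\int_{\ve x+\ve[-\frac12,\frac12]^d}f_i\Bigr\rangle .
\]
This is the rescaled field of \cite{C,RYZ}. We write $Z$ for $Z^P$.

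\subsection{The Euclidean Proca field}
For $\lambda>0$, the operator $Q_\lambda=\dd^*\dd+\lambda$ is a bijection of the space of Schwartz $1$-forms \cite[Lemma 2.2]{C}. The $\fg$-valued \emph{Proca field} with parameter $\lambda$ is the centered Gaussian field whose value at $f$ has variance $(f,Q_\lambda^{-1}f)$, where $(\cdot,\cdot)$ is the $L^2$ inner product. Its components in an orthonormal basis of $\fg$ are independent, and its correlations decay exponentially at rate $\sqrt\lambda$ \cite[Lemma 2.6]{C}. Convergence in law means convergence in law for each test form $f$.

\section{Main results}
In all statements, $c>0$ is fixed and $(\ve,\alpha,g)$ runs along a sequence with
\[
\ve\to0,\qquad \alpha g=c\ve .
\]
The infinite volume measure may be chosen arbitrarily for each term of the sequence.

\subsection{The scaling limit}
\begin{thm}\label{main}
If $d\ge3$, then $Z$ converges in law to the $\fg$-valued Proca field with parameter $c^2$ if and only if $\alpha\to\infty$, that is, if and only if $g=o(\ve)$. If $d=2$, the convergence holds when $\alpha^2/\log(1/\ve)\to\infty$, and it fails unless $\alpha\to\infty$.
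\end{thm}
Thus, in $d\ge3$, the Higgs length may diverge arbitrarily slowly. A unit cube can then contain a huge number of edges on which $V_e$ is far from the identity.

\subsection{Other coordinates}
\begin{thm}\label{chartthm}
Let $\chi$ be a chart and let $\alpha\to\infty$. Suppose that $\chi$ is polynomial, or that $\alpha^2\ge C_0\log(1/\ve)$, where $C_0$ is a sufficiently large constant depending on $d$, $G$ and $\chi$. Then $Z^\chi(f)-Z(f)\to0$ in probability for every $f$.
\end{thm}
\begin{cor}
In Theorems 3.1 and 3.2 of \cite{C}, the hypothesis $g=O(\ve^{50d})$ can be replaced by $g\le c_0\ve/\sqrt{\log(1/\ve)}$ when $d\ge3$, where $c_0=c_0(c,d)>0$, and by $g=o(\ve/\sqrt{\log(1/\ve)})$ when $d=2$. The same ranges are valid in logarithmic coordinates for every $G$, with $c_0$ depending also on $G$ and the chart.
\end{cor}
For singular charts the logarithm cannot be removed in general.
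\begin{thm}\label{failthm}
Let $G=\uone$, let $\chi$ be the stereographic projection, and let $d\ge2$. There is $c_1=c_1(d)>0$ such that if $\alpha\to\infty$ and $\alpha^2\le c_1\log(1/\ve)$, then $Z^\chi(f)$ is not tight for some compactly supported $f$.
\end{thm}

\subsection{Comparison with prior work}
The closest results are those of Chatterjee \cite{C}, for $\uone$ and $\sutwo$ with $g=O(\ve^{50d})$, and of Rajasekaran, Yakir and Zhou \cite{RYZ}, for compact connected $G$ with $g^2\le\ve^{100d\dim G}$. Both papers compare the lattice field in a large box with a Gaussian field in total variation, which requires $g$ to be smaller than an inverse power of the volume.

Subsection 3.5 of \cite{C} raises two possibilities. One is that the $\uone$ theorem holds with little or no condition on the decay of $g$. Theorem \ref{failthm} shows that the stereographic projection needs a condition, and in $d\ge3$ we determine it up to a constant factor. The other is that slow decay of $g$ brings out non-Abelian effects for $\sutwo$. Theorem \ref{main} shows that for the field $Z$ in $d\ge3$, this does not happen as long as $\alpha\to\infty$.

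In other directions, Chatterjee and Yakir \cite{CY} prove exponential decay of correlations for the $\uone$ model on the lattice when the mass is small. Bringmann, Cao, Hairer and Zhao \cite{BCHZ} construct the interacting non-Abelian Yang--Mills--Higgs measure in two dimensions. Neither result is used here.

Several ingredients of our proof are classical. Reflection positivity for lattice gauge theories is due to Osterwalder and Seiler \cite{OS}. Lemma \ref{key} extends the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS} from linear to polynomial observables. The calculation behind it is a standard one in Fock space, in the spirit of Newman and Shapiro \cite{NS}, but we have not seen it applied in this way. The area bound in Lemma \ref{loops} is a version of an inequality of Seiler \cite{S}, and infrared bounds for gauge models appear in Borgs and Seiler \cite{BS}. Averaging parallel transports over many scales goes back to Balaban \cite{B}. The final step is Stein's characterization of the Gaussian law.

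\subsection{Sketch of the proof}
Take $c=1$. Let $X$ and $Y$ be the edge and plaquette fields, normalized to have size one. The Proca field is characterized by two statements. The first is the Schwinger--Dyson equation, which says that $X(u)+Y(\dd u)$ acts under the expectation as differentiation in the direction $u$. The second is the relation $Y=\dd X$. On the lattice both hold up to nonlinear errors. These errors are sums of $\ve^{-d}$ terms, and no termwise estimate is good enough.

The key estimate is a Poincar\'e inequality for observables that live on two adjacent hyperplanes and change sign when the hyperplanes are exchanged. It shows first that Wilson lines of length $1/\ve$ are close to the identity. It also yields a frame that is almost parallel on this scale. Varying the field in that frame gives the Schwinger--Dyson equation.

Next, let $\tilde X$ be the $1$-form defined by straight Wilson lines of length $1/\ve$. The key estimate gives $\partial_i\tilde X_j-\partial_jX_i=Y_{ij}$ in the limit. Since $Y$ is antisymmetric, $K=\tilde X-X$ satisfies $\partial_iK_j+\partial_jK_i=0$ for $i\ne j$. With three directions available, this system forces $Y=\dd X$. Two dimensions need a separate argument.

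\subsection{Open questions}
Two gaps remain. In $d=2$ we do not know the exact threshold. Polyakov's one-loop calculation \cite{P} suggests that our condition is necessary for non-Abelian connected groups, but we have not proved this. For the stereographic projection of $\sutwo$ and for the logarithm, we do not treat the range $1\ll\alpha^2<C_0\log(1/\ve)$. It would also be interesting to identify the limit when $\alpha$ is large but fixed. The construction of a non-Gaussian limit is not addressed here.

\section{Consequences of reflection positivity}
Replacing $\ve$ by $c\ve$ dilates the field. By the scaling of the Proca field \cite[Lemma 2.5]{C}, we may therefore assume that
\[
\ve=\alpha g .
\]
Throughout, $T$ is a unit vector in $\fg$, and $\|\cdot\|_2$ is the $L^2$ norm of a random matrix. Constants $C$ may depend on $d$, $G$ and fixed data such as test functions, but not on $\ve$, $\alpha$ or $g$.

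\subsection{Temporal gauge}
Fix a direction $i$, call it time, and write sites as $(t,y)$. Let the $\phi(0,y)$ be independent Haar variables, independent of $V$. Define
\[
\phi(t+1,y)=\phi(t,y)V_{((t,y),(t+1,y))},\qquad U_{(x,x')}=\phi_xV_{(x,x')}\phi_{x'}^* .
\]
Then $U=I$ on the edges in direction $i$, and $V_\gamma=\phi_x^*U_\gamma\phi_{x'}$ for any path $\gamma$ from $x$ to $x'$. Let $\Xi_t$ be the collection of the matrices $\alpha\phi_x$ and $g^{-1}U_e$, for sites and positively oriented edges in the hyperplane at time $t$. We call these matrices \emph{blocks}. When only times $0$ and $1$ occur, we write $\phi,U$ for the variables at time $0$ and $\phi',U'$ for those at time $1$.

\begin{lmm}\label{rp}
The process $(\Xi_t)$ is stationary and reversible, and has the following properties.
\begin{enumerate}
\item[(a)] If $n\in\Z$ and $F$ is a bounded function of $(\Xi_t)_{t\ge n/2}$, then $\E[F(\Xi_\cdot)\overline{F(\Xi_{n-\cdot})}]\ge0$.
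\item[(b)] Let $x$ be the real vector formed by finitely many blocks of $\Xi_0$, and $x'$ the corresponding vector for $\Xi_1$. Then $\E[e^{-x\cdot x'}u(x)\overline{u(x')}]\ge0$ for every continuous $u$.
\end{enumerate}
\end{lmm}
\begin{proof}
For each $t$, the field $\phi(t,\cdot)$ is Haar distributed and independent of $V$. So stationarity and reversibility follow from the symmetries of $V$. It suffices to prove (a) and (b) on a large torus, for continuous local functions and $n\in\{0,1\}$.

In \eqref{model}, set $U_e=I$ on a forest of edges in direction $i$. A change of variables shows that the law of $V$ is unchanged, and that the values of $\phi$ at one root per tree are independent Haar variables, independent of $V$. For $n=1$ and for (b), use the edges from time $t$ to $t+1$ with $|t|\le w$ or $t=L$, where $w$ is large and fixed. The density is then the product of a function of one half of the torus, its reflection, and
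\[
\exp(\Xi_0\cdot\Xi_1+\Xi_L\cdot\Xi_{L+1}).
\]
Expanding this exponential in a power series writes the expectation in (a) as a sum of squares. This remains true after the factor $e^{x\cdot x'}$ is removed, which gives (b). For $n=0$, use $-w\le t<w$. Given the hyperplanes at times $0$ and $L$, the two halves are then independent and identically distributed, up to reflection.
\end{proof}

\subsection{The key estimate}
A function $\omega$ of $(\Xi_0,\Xi_1)$ is \emph{odd} if it changes sign when its two arguments are exchanged. For a set $S$ of blocks of $\Xi_1$, let $\partial_S\omega$ be the array of all mixed derivatives that use one coordinate from each block in $S$, and let $|\partial_S\omega|$ be its Euclidean norm.

\begin{lmm}\label{key}
Let $x,x'$ be as in Lemma \ref{rp}(b), and let $\omega(x,x')$ be an odd real polynomial. Let $\zeta$ be an independent vector of standard complex Gaussians, and put $\delta(x,x',\zeta):=\omega(x,x'+\zeta)-\omega(x,x')$. Then
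\begin{equation}\label{key1}
\E\omega^2\le\E[\delta(x,x',\zeta)\delta(x',x,\bar\zeta)]\le\E|\delta(x,x',\zeta)|^2 .
\end{equation}
In particular, if $\omega$ is affine in each block of $x'$, then
\begin{equation}\label{key2}
\E\omega^2\le\sum_{S\ne\emptyset}\E|\partial_S\omega|^2 .
\end{equation}
\end{lmm}
\begin{proof}
For polynomials $p,q$ and fixed $x,x'$,
\[
\E_\zeta[p(\zeta)q(\bar\zeta)e^{x\cdot\zeta+x'\cdot\bar\zeta}]=e^{x\cdot x'}\,\E_\zeta[p(x'+\zeta)q(x+\bar\zeta)],
\]
as one sees by differentiating $\E e^{a\cdot\zeta+b\cdot\bar\zeta}=e^{a\cdot b}$. Apply Lemma \ref{rp}(b) to $u(x)=\omega(x,\zeta)e^{x\cdot\zeta}$ and average over $\zeta$. This gives
\[
0\le\E[\omega(x,x'+\zeta)\,\omega(x',x+\bar\zeta)].
\]
Nonconstant monomials in $\zeta$ have mean zero, so $\E_\zeta\delta=0$. Hence the right side equals $-\E\omega^2+\E[\delta(x,x',\zeta)\delta(x',x,\bar\zeta)]$. The second inequality in \eqref{key1} follows from Cauchy--Schwarz and reversibility. Finally, \eqref{key2} holds because products of distinct coordinates of $\zeta$ are orthonormal.
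\end{proof}

The next lemma handles sums over time. For an odd function $\omega$, put $\omega_t=\omega(\Xi_t,\Xi_{t+1})$.

\begin{lmm}\label{timesum}
\begin{enumerate}
\item[(a)] For bounded odd $\omega$ and finitely supported $a$, we have $\E|\sum a_t\omega_t|^2\le2\E|\omega|^2\sum|a_t|^2$. If $a\ge0$, the factor $2$ can be omitted.
\item[(b)] Let $O$ be a bounded real stationary field on $\Z^d$, given by a translation covariant function of $V$, such that each $O(0,y)$ is an odd function of $(\Xi_0,\Xi_1)$. Suppose that $\E(\sum_yb(y)O(0,y))^2\le\kappa\sum b^2$ for all finitely supported $b$. Then $O$ has a spectral density bounded by $2\kappa$. Equivalently, $\E(\sum_xh(x)O(x))^2\le2\kappa\sum h^2$ for all summable $h$.
\end{enumerate}
\end{lmm}
\begin{proof}
The reflection $s\mapsto t+1-s$ takes $\omega_t$ to $-\omega_0$. So $\E\omega_0\bar\omega_t\le0$ for $t\ne0$, by Lemma \ref{rp}(a). Since $\E|\sum_{0\le t<n}\omega_t|^2\ge0$ for all $n$, we also get $\sum_{t\ne0}|\E\omega_0\bar\omega_t|\le\E|\omega|^2$. This proves (a). Applying (a) to a plane wave restricted to a box shows that the Fej\'er means of the spectral measure of $O$ are at most $2\kappa$. This proves (b).
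\end{proof}

Applying \eqref{key2} to the coordinates of $\phi'-\phi$ and $U'-U$ gives
\begin{equation}\label{local}
\|V_e-I\|_2\le C/\alpha,\qquad \|V_p-I\|_2\le Cg .
\end{equation}
Now define the normalized edge and plaquette fields
\[
X_i(x):=\alpha P(V_{(x,x+e_i)}),\qquad Y_{ij}(x):=\frac1{2g}\sum_\gamma P(V_\gamma).
\]
Here $\gamma$ runs over the four two-step subpaths of the oriented loop $x,\,x+e_i,\,x+e_i+e_j,\,x+e_j,\,x$. Note that $Y_{ji}=-Y_{ij}$. With $i$ as time and $e=(y,z)$, $z=y+e_j$, we have
\begin{equation}\label{xy}
X_i(0,y)=\alpha P(\phi_y^*\phi_y'),\qquad Y_{ij}(0,y)=\frac1{2g}P\bigl(\phi_y^*(U'_e-U_e)\phi_z'+\phi_y'^*(U_e'-U_e)\phi_z\bigr).
\end{equation}
Both are odd, and affine in each block. The only nonzero derivative of $\ip{T,X_i}$ is at the site $y$, and has norm $1$. The derivative of $\ip{T,Y_{ij}}$ at the edge $e$ has norm at most $1$. By \eqref{local}, its other derivatives satisfy
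\begin{equation}\label{ysite}
\sum_{S\text{ containing a site}}\E|\partial_S\ip{T,Y_{ij}}|^2\le C\alpha^{-2}.
\end{equation}
So for $\alpha\ge1$, inequality \eqref{key2} gives
\begin{equation}\label{sharp}
\E\Bigl(\sum_y\Bigl\langle T,b(y)X_i(0,y)+\sum_{j\ne i}b_j(y)Y_{ij}(0,y)\Bigr\rangle\Bigr)^2\le\Bigl(1+\frac C\alpha\Bigr)\sum_y\Bigl(b(y)^2+\sum_{j\ne i}b_j(y)^2\Bigr).
\end{equation}
In particular, the components of $X$ and $Y$ have bounded spectral densities.

For a $\fg$-valued lattice field $O$ and a Schwartz function $f$, write
\[
O[f]:=\ve^{d/2}\sum_x\ip{f(\ve x),O(x)},
\]
and for a $1$-form $f$ write $X[f]:=\sum_iX_i[f_i]$. Replacing cell averages by point values and using Lemma \ref{timesum}(b), we get, for $\alpha\ge1$,
\begin{equation}\label{zx}
\|Z(f)-X[f]\|_2\to0,\qquad \limsup\E X[f]^2\le C(f,f).
\end{equation}

\subsection{Wilson loops and Wilson lines}
From here through Subsection \ref{suffsec}, we assume that $\alpha\to\infty$, and that $\alpha^2/\log(1/\ve)\to\infty$ if $d=2$. A length is \emph{short} if it is at most $K/\ve$, where $K$ is an arbitrary fixed constant. If $\ell$ is short, then $g\ell=O(1/\alpha)$ and $g^2\ell=o(1)$.

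For a self-avoiding path $\gamma$ between times $0$ and $1$, the matrix $V_\gamma$ is affine in each block. It involves only the blocks at the endpoints and edges of $\gamma$. If $S$ consists of $a$ such sites and $b$ such edges, then
\begin{equation}\label{pathder}
|\partial_SV_\gamma|\le C^{a+b}\alpha^{-a}g^b .
\end{equation}
The same bound, with $a=0$, holds for $U_\gamma$.

Let $p$ be a probability distribution on self-avoiding paths in $\Z^{d-1}$ that start at the origin and have length at most a short number $\ell$. Put
\[
\theta_t=\sum_\gamma p(\gamma)U_\gamma(t),\qquad \psi_t=\sum_\gamma p(\gamma)U_\gamma(t)\phi(t,\text{end of }\gamma).
\]
Let $|\gamma\cap\gamma'|$ denote the number of common edges. By \eqref{pathder},
\[
\sum_{S\neq\emptyset}|\partial_S\theta_1|^2\le\sum_{\gamma,\gamma'}p(\gamma)p(\gamma')\bigl((1+Cg^2)^{|\gamma\cap\gamma'|}-1\bigr).
\]
For $\psi_1$ there is an additional factor $1+C\alpha^{-2}$ in the power when $\gamma$ and $\gamma'$ have the same endpoint. Applying \eqref{key2} and Lemma \ref{timesum}(a) to the increments, we get
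\begin{align}
\|\theta_t-\theta_0\|_2^2&\le Ctg^2\sum_{\gamma,\gamma'}p(\gamma)p(\gamma')|\gamma\cap\gamma'|,\label{theta}\\
\|\psi_t-\psi_0\|_2^2&\le Ct\Bigl(g^2\ell+\alpha^{-2}\sum_\gamma p(\gamma)^2\Bigr),\label{psi}
\end{align}
where in \eqref{psi} the endpoints of the paths are assumed to be distinct.

\begin{lmm}\label{loops}
Let $w(a,b):=\|V_\gamma-I\|_2$, where $\gamma$ is the boundary of an $a\times b$ rectangle with short sides. Then $w(a,b)\le Cg\sqrt{ab}$. If $d\ge3$, then $w(\ell,\ell)\le Cg\ell^{3/4}$.
\end{lmm}
\begin{proof}
The first bound is \eqref{theta} for a single straight path. For the second, let the square lie in the $(i,j)$ plane and let $k$ be a third direction. Put $r=\lceil\sqrt\ell\rceil$. For $0\le s<r$, let $\gamma_s$ take $s$ steps in direction $k$, then $\ell$ steps in direction $j$, and then $s$ steps back. Let $p$ be uniform on these paths. Two distinct paths share at most $2r$ edges, so \eqref{theta} gives $\|\theta_\ell-\theta_0\|_2^2\le Cg^2\ell(r+\ell/r)$. The first bound gives $\|\theta_t-U_{\gamma_0}(t)\|_2^2\le Cg^2\ell r$. Since $w(\ell,\ell)=\|U_{\gamma_0}(\ell)-U_{\gamma_0}(0)\|_2$, the claim follows.
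\end{proof}

Consider the Hilbert space of matrix fields $\Psi(x)$ that are translation covariant functions of $V$, with norm $\|\Psi(0)\|_2$. Let $\one$ be the field identically equal to $I$. The covariant shifts
\[
(S_j\Psi)(x):=V_{(x,x+e_j)}\Psi(x+e_j)
\]
are unitary. If the operator norm of $\Psi(x)$ is at most $1$, then
\begin{equation}\label{comm}
\|(S_j^aS_k^b-S_k^bS_j^a)\Psi\|_2\le w(a,b).
\end{equation}
Define
\[
M_{j,\ell}:=\frac{1+S_j^\ell}2,\qquad A_{j,\ell}:=\frac1\ell\sum_{n=0}^{\ell-1}S_j^n,
\]
so that $A_{j,2\ell}=M_{j,\ell}A_{j,\ell}$. These operators are averages of shifts. By \eqref{comm}, exchanging two adjacent factors with scales $\ell$ and $\ell'$, in a product of them applied to $\one$, costs at most $Cg\sqrt{\ell\ell'}$.

\begin{lmm}\label{order}
We have $\|V_\gamma-I\|_2\to0$, uniformly over paths made of a bounded number of short straight segments.
\end{lmm}
\begin{proof}
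It suffices to treat one segment, of length at most a short power of two $R\ge2$. For dyadic $\ell\le R$, let $\Psi_\ell=A_{1,\ell}\cdots A_{d,\ell}\one$. Then
\[
\|\Psi_{2\ell}-M_{1,\ell}\cdots M_{d,\ell}\Psi_\ell\|_2\le Cg\ell .
\]
The parallelogram law gives $\|\Psi\|_2^2-\|M_{j,\ell}\Psi\|_2^2=\frac14\|(S_j^\ell-1)\Psi\|_2^2$. Take $\Psi=M_{j+1,\ell}\cdots M_{d,\ell}\Psi_\ell$. Reordering the factors, and using \eqref{psi} with $j$ as time, we get
\[
\|(S_j^\ell-1)\Psi\|_2\le\Bigl\|(S_j^\ell-1)\prod_{k\ne j}A_{k,\ell}\one\Bigr\|_2+Cg\ell\le C(\alpha^{-1}\ell^{1-d/2}+g\ell).
\]
Hence $\|\Psi_\ell\|_2^2-\|\Psi_{2\ell}\|_2^2\le C(\alpha^{-2}\ell^{2-d}+g\ell)$. Sum over dyadic $\ell<R$, and use $\|\Psi_R\|_2\le\|A_{j,R}\one\|_2+CgR$. This gives
\[
\|\one\|_2^2-\|A_{j,R}\one\|_2^2\le C\alpha^{-2}\sum_\ell\ell^{2-d}+CgR .
\]
The right side tends to zero by our assumption on $\alpha$. Finally, for $n\le R$ and $|k|\le\pi$,
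\[
|e^{\I nk}-1|^2\le C\min(1,R^2k^2)\le C\Bigl(1-\Bigl|\frac1R\sum_{m=0}^{R-1}e^{\I mk}\Bigr|^2\Bigr).
\]
The spectral theorem now shows that $\|(S_j^n-1)\one\|_2\to0$.
\end{proof}

\subsection{An almost parallel frame}
\begin{lmm}\label{frame}
For each $i$, there is a translation covariant field $\Psi$, of operator norm at most $1$, such that $\Psi(x)$ is a polynomial in finitely many $V_e$ with $e$ orthogonal to $e_i$, and
\[
\|\Psi-\one\|_2=o(1),\qquad\|(S_j-1)\Psi\|_2=o(\ve)\quad\text{for } j\ne i .
\]
\end{lmm}
\begin{proof}
Let $R$ be a power of two with $1\le\ve R<2$. Set $\Psi_R=\one$ and $\Psi_\ell=(\prod_{j\ne i}M_{j,\ell})\Psi_{2\ell}$ for dyadic $\ell<R$. We take $\Psi=\Psi_1$. Reordering turns $\Psi$ into $\prod_{j\ne i}A_{j,R}\one$, at a total cost of at most $Cg\sum_{\ell,\ell'}\sqrt{\ell\ell'}\le CgR$. So Lemma \ref{order} gives the first claim.

Since $(S_j^\ell-1)M_{j,\ell}=\frac12(S_j^{2\ell}-1)$, inequality \eqref{comm} and Lemma \ref{loops} give
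\[
\|(S_j^\ell-1)\Psi_\ell\|_2\le\tfrac12\|(S_j^{2\ell}-1)\Psi_{2\ell}\|_2+Cg\ell^{3/4}.
\]
When $d=2$ there is nothing to commute, and the last term is absent. Dividing by $\ell$ and summing, we get
\[
\|(S_j-1)\Psi\|_2\le R^{-1}\|(S_j^R-1)\one\|_2+Cg=o(\ve).\qedhere
\]
\end{proof}

\section{Proofs of the main results}
Unless we say otherwise, an error term $o(\cdot)$ or $O(\cdot)$ for a random quantity refers to its $L^2$ norm, uniformly in the lattice position.

\subsection{The Schwinger--Dyson equation}
Call a $1$-form \emph{elementary} if it is $u=fT\,dx_i$, where $f(t,y)=a(t)b(y)$ with $i$ as time, $a\ge0$, and $a,b$ are smooth and compactly supported. For such $u$, put
\[
\Lambda(u):=X_i[fT]-\sum_{j\ne i}Y_{ij}[\partial_jf\,T].
\]
\begin{prop}\label{sd}
Let $u$ be elementary, and let $h$ be a smooth compactly supported $1$-form. Then, locally uniformly in $s\in\R$,
\[
\E[\Lambda(u)e^{\I sX[h]}]-\I s(u,h)\,\E e^{\I sX[h]}\to0 .
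\]
\end{prop}
\begin{proof}
Let $\sigma^2:=\int(f^2+\sum_{j\ne i}(\partial_jf)^2)$. By \eqref{sharp} and Lemma \ref{timesum}(a),
\begin{equation}\label{lam}
\E\Lambda(u)^2\le\sigma^2+o(1).
\end{equation}
With $\Psi$ from Lemma \ref{frame}, define
\[
v(x):=\alpha^{-1}\ve^{d/2}f(\ve x)P(\Psi(x)T\Psi(x)^*),\qquad D_jv(x):=V_{(x,x+e_j)}v(x+e_j)V_{(x,x+e_j)}^*-v(x).
\]
These vanish outside a set of $O(\ve^{-d})$ sites, and $\|v\|\le C\ve^{d/2}/\alpha$. Since $P$ commutes with conjugation, Lemma \ref{frame} gives, for $j\ne i$,
\begin{equation}\label{vapprox}
\alpha v(x)=\ve^{d/2}(f(\ve x)T+o(1)),\qquad g^{-1}D_jv(x)=\ve^{d/2}(\partial_jf(\ve x)T+o(1)).
\end{equation}
Let $\partial$ denote the derivative at $\tau=0$ along the flow $V_{(x,x+e_i)}\mapsto e^{\tau v(x)}V_{(x,x+e_i)}$. The field $v$ does not depend on the edges that move, so the flow preserves Haar measure. Thus, with $\xi:=\partial H$,
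\begin{equation}\label{ibp}
\E[\xi\Phi]=\E[\partial\Phi]
\end{equation}
for smooth local $\Phi$. This holds on the torus and passes to the limit. In particular, $\E\xi^2=\E\,\partial^2H$.

We first bound $\partial^2H$. An edge contributes $-\alpha^2\rt(v^2V_e)\le\alpha^2\|v\|^2$. Consider the $(i,j)$ plaquette at $x$. Write $v=v(x)$, $D=D_jv(x)$ and $\tilde v=v+D$. Along the flow, the trace of the plaquette is $\operatorname{Tr}(e^{-\tau\tilde v}e^{\tau v}V_p)$. So the plaquette contributes
\[
-g^{-2}\rt\bigl((D^2+[v,D])V_p\bigr)\le g^{-2}\|D\|^2+2g^{-2}\|v\|\|D\|\|V_p-I\|,
\]
because commutators have trace zero. By \eqref{local} and \eqref{vapprox}, the last term has expectation $O(\ve^d/\alpha)$. Summing over edges and plaquettes gives
\begin{equation}\label{xi}
\E\xi^2\le\sigma^2+o(1).
\end{equation}

Next we differentiate $X$ and $Y$. We have $\partial X_j=0$ for $j\ne i$, and $\partial X_i=\alpha P(vV_e)$. Write $V_p=V_1V_2V_3^*V_4^*$, where $V_1,V_3$ point in direction $i$ and $V_2,V_4$ in direction $j$. Then
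\[
2gY_{ij}=P\bigl((V_1V_2-V_4V_3)+(V_2V_3^*-V_1^*V_4)\bigr).
\]
Each of the two brackets has norm $\|V_p-I\|$. Their derivatives are
\[
v(V_1V_2-V_4V_3)-DV_4V_3\quad\text{and}\quad-(V_2V_3^*-V_1^*V_4)v(x+e_j)-V_1^*DV_4 .
\]
Therefore \eqref{local} and \eqref{vapprox} give, with errors in $L^1$,
\[
\partial X_i(x)=\ve^{d/2}(f(\ve x)T+o(1)),\qquad\partial Y_{ij}(x)=-\ve^{d/2}(\partial_jf(\ve x)T+o(1)).
\]
It follows that $\partial\Lambda(u)\to\sigma^2$ and $\partial X[h]\to(u,h)$ in $L^1$. By \eqref{ibp}, $\E[\xi\Lambda(u)]\to\sigma^2$. Together with \eqref{lam} and \eqref{xi}, this shows that $\E(\Lambda(u)-\xi)^2\to0$. To finish, apply \eqref{ibp} with $\Phi=e^{\I sX[h]}$.
\end{proof}

\subsection{The curvature relation in three or more dimensions}
Let $\nabla_jO(x):=O(x+e_j)-O(x)$, and define
\[
W_{ij}:=\nabla_iX_j-\nabla_jX_i-\ve Y_{ij}=-W_{ji}.
\]
This subsection and the next prove the following.
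\begin{prop}\label{curv}
For $i\ne j$ and every Schwartz function $f$, we have $\ve^{-1}W_{ij}[f]\to0$ in $L^1$.
\end{prop}

Let $R=\lceil1/\ve\rceil$ and $\Sigma_jO(x):=\sum_{n=0}^{R-1}O(x+ne_j)$. Let $L_j(x):=\alpha P(V_\gamma)$, where $\gamma$ is the straight path from $x$ to $x+Re_j$.

\begin{lmm}\label{linear}
For $i\ne j$, let $r_{ij}:=\nabla_iL_j-\Sigma_j(\nabla_jX_i+\ve Y_{ij})$. The spectral density of $\ip{T,r_{ij}}$ tends to zero uniformly.
\end{lmm}
\begin{proof}
Take $i$ as time, and let $\gamma$ be the straight path from $y$ to $z=y+Re_j$. Then $\ip{T,r_{ij}(0,y)}$ is the odd function
\[
\omega_y=\alpha\ip{T,\phi_y'^*U'_\gamma\phi_z'-\phi_y^*U_\gamma\phi_z-\phi_z^*\phi_z'+\phi_y^*\phi_y'}-\ve\sum_{n=0}^{R-1}\ip{T,Y_{ij}(0,y+ne_j)}.
\]
By \eqref{key2} and Lemma \ref{timesum}(b), it suffices to show that
\[
\sum_{S\ne\emptyset}\E\Bigl|\sum_yb(y)\partial_S\omega_y\Bigr|^2=o(1)\sum_y b(y)^2,
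\]
uniformly in $b$. We divide the derivatives into five groups. For each group, let $m$ bound the number of $y$ that contribute to a given $S$, and let $q$ be the sum of the expected squared norms for a fixed $y$. By Cauchy--Schwarz, it is enough that $mq\to0$. Below, $J$ denotes the matrix direction in which a block is differentiated.

\emph{Single sites, without the $Y$ terms.} The derivatives at $z$ and $y$ are
\[
\ip{T,(\phi_y'^*U'_\gamma-\phi_z^*)J}\quad\text{and}\quad\ip{T,J^*(U_\gamma'\phi_z'-\phi_y)}.
\]
Each bracket has the same norm as $V_{\gamma'}-I$ for a path $\gamma'$ made of two short segments. By Lemma \ref{order}, $q=o(1)$. Here $m=2$.

\emph{Single edges.} Let $e=(y_1,y_2)$ split $\gamma$ as $\gamma_1e\gamma_2$. Since $\alpha g=\ve$, the derivative at $e$ is
\[
\ve\ip{T,\phi_y'^*U'_{\gamma_1}JU'_{\gamma_2}\phi_z'}-\frac\ve2\ip{T,\phi_{y_1}^*J\phi_{y_2}'+\phi_{y_1}'^*J\phi_{y_2}}.
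\]
By Lemma \ref{order}, each of the three matrices here is $\phi_{y_1}^*J\phi_{y_2}+o(1)$. So $q=o(R\ve^2)$, and $m=R$.

\emph{Sets containing a site, in the $Y$ terms.} By \eqref{ysite}, $q\le CR\ve^2\alpha^{-2}$. Here $m=R+1$.

\emph{Sets of size at least two that contain a site, in the first term.} By \eqref{pathder}, $q\le C(\alpha^{-2}+g^2R)$. Here $m=2$.

\emph{Sets of two or more edges.} By \eqref{pathder}, $q\le C\alpha^2(g^2R)^2$. Here $m=R$, so $mq\le Cg^2R$.

In each case $mq\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curv} for $d\ge3$]
Let $K_j:=\Sigma_jX_j-L_j$. Then $\nabla_iK_j=\Sigma_jW_{ij}-r_{ij}$. Take a third direction $l$. The identity $\nabla_l\nabla_iK_j=\nabla_i\nabla_lK_j$ becomes
\[
\Sigma_j(\nabla_lW_{ij}+\nabla_iW_{jl})=\nabla_lr_{ij}-\nabla_ir_{lj}.
\]
Put $\Sigma=\Sigma_i\Sigma_j\Sigma_l$, and
\[
w_l=\Sigma\nabla_lW_{ij},\qquad w_i=\Sigma\nabla_iW_{jl},\qquad w_j=\Sigma\nabla_jW_{li}.
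\]
We have shown that $w_l+w_i=\Sigma_i\Sigma_l(\nabla_lr_{ij}-\nabla_ir_{lj})$, and the cyclic permutations of this identity hold as well. Since $2w_l=(w_l+w_i)-(w_i+w_j)+(w_j+w_l)$, we find that
\[
2(\ve^3\Sigma)(\ve^{-1}\nabla_l)(\ve^{-1}W_{ij})
\]
is a signed sum of six terms. Each is obtained from one of the fields $r$ by applying two operators $\ve\Sigma_a$ and one operator $\ve^{-1}\nabla_a$.

At frequency $\ve k$, the multipliers of $\ve^{-1}\nabla_a$ and $\ve\Sigma_a$ converge to $\I k_a$ and $(e^{\I k_a}-1)/(\I k_a)$. These limits are nonzero for almost every $k$. Let $s_\ve(k)$ be the spectral density of $\ve^{-1}\ip{T,W_{ij}}$ at frequency $\ve k$. Lemma \ref{linear} now gives $s_\ve(k)\to0$ for almost every $k$. Also $s_\ve(k)\le C(1+|k|^2)$, by \eqref{sharp}. For a scalar Schwartz function $f$,
\[
\E(\ve^{-1}W_{ij}[fT])^2=\frac1{(2\pi)^d}\int_{[-\pi/\ve,\pi/\ve]^d}\Bigl|\sum_{n\in\Z^d}\hat f(k+2\pi n/\ve)\Bigr|^2s_\ve(k)\,dk .
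\]
The inner sum decays faster than any power of $|k|$, uniformly in $\ve$. Dominated convergence completes the proof.
\end{proof}

\subsection{The curvature relation in two dimensions}
We need a bound on iterated sums of increments. For a reversible Markov chain it would follow from a forward--backward martingale decomposition of Lyons--Zheng type. Here we use only reflection positivity.

\begin{lmm}\label{area}
Let $z_t$ and $\tilde z_t$ be given by two bounded real functions of $\Xi_t$. Let $a\ge1$ be an integer, and suppose that $a\E(z_1-z_0)^2$ and $a\E(\tilde z_1-\tilde z_0)^2$ are at most $\sigma^2$. Put $m_t=(z_t+z_{t+1})/2$. Then
\[
\pp\biggl(\Bigl|\sum_{t=0}^{a-1}(m_t-z_0)(\tilde z_{t+1}-\tilde z_t)\Bigr|>\sigma^{5/4}\biggr)\le C\sigma^{1/2}.
\]
\end{lmm}
\begin{proof}
Let $\delta=\sigma^{1/2}$ and $h(z)=(\delta-|z|)^+$. For $u\in\R$ and $n\ge0$, put
\[
c_u(n):=\E\Bigl[h(z_0-u)h(z_n-u)\prod_{0<t<n}1_{\{|z_t-u|<\delta\}}\Bigr].
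\]
Cauchy--Schwarz for the form in Lemma \ref{rp}(a), with reflection at time $0$, gives $c_u(n)^2\le c_u(0)c_u(2n)$. Let $n\in[a,2a)$ be a power of two. Iteration and Bernoulli's inequality give $c_u(n)\ge c_u(0)-n(c_u(0)-c_u(1))$. Integrating over $u$, we obtain
\[
\pp\Bigl(\max_{t\le n}|z_t-z_0|\le2\delta\Bigr)\int h^2\ge\int h^2-\frac n2\,\E(z_1-z_0)^2\int h'^2 .
\]
So $\max_{t\le a}|z_t-z_0|\le2\delta$, except on an event of probability at most $C\sigma^2/\delta^2=C\sigma$.

Outside that event we may replace $m_t-z_0$ by $\varphi(m_t-z_0)$. Here $\varphi(z)=\delta\varphi_1(z/\delta)$, where $\varphi_1$ is smooth, compactly supported and equal to $z$ on $[-2,2]$. Write $\varphi(z)=\int e^{\I\lambda z}\nu(d\lambda)$, with $\nu$ of total variation $C\delta$. The modified sum is
\[
\int e^{-\I\lambda z_0}\sum_{t=0}^{a-1}e^{\I\lambda m_t}(\tilde z_{t+1}-\tilde z_t)\,\nu(d\lambda).
\]
The summands are odd, so by Lemma \ref{timesum}(a) this has $L^2$ norm at most $C\delta\sigma$. Chebyshev's inequality completes the proof.
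\end{proof}

Let $d=2$, and write sites as $(t,n)$, with direction $1$ as time. For $t,n\ge0$, define
\[
I_1(t,n)=\sum_{0\le s<t}X_1(s,n),\quad I_2(t,n)=\sum_{0\le m<n}X_2(t,m),\quad F(t,n)=\ve\sum_{0\le s<t}\sum_{0\le m<n}Y_{12}(s,m).
\]
Call a probability vector $p$ \emph{admissible} if it is supported on short nonnegative integers and $\max p\le K\ve$. Let $\psi_t=\sum_np(n)U_{0\to n}(t)\phi(t,n)$, where $0\to n$ is the straight path. In the rest of this subsection, $o(1)$ refers to $L^1$ and is uniform in short $t,n$ and admissible $p$.

\begin{lmm}\label{twod}
We have $\alpha P(\psi_0^*\psi_t)=\sum_np(n)(I_1(t,n)+F(t,n))+o(1)$.
\end{lmm}
\begin{proof}
Consider the odd function
\[
\omega=\alpha\ip{T,\psi_0^*\psi_1}-\sum_np(n)\Bigl\langle T,X_1(0,n)+\ve\sum_{0\le m<n}Y_{12}(0,m)\Bigr\rangle .
\]
We estimate its derivatives as in Lemma \ref{linear}. Apart from the $Y$ terms, the derivative at the site $n$ is $p(n)\ip{T,(\psi_0^*U'_{0\to n}-\phi_n^*)J}$. By Lemma \ref{order}, it has $L^2$ norm $o(\ve)$. At the edge $(m,m+1)$, the first term and the $Y$ terms both have derivative $\ve\sum_{n>m}p(n)\ip{T,\phi_m^*J\phi_{m+1}}$, up to $o(\ve)$ in $L^2$, and these cancel. There are $O(1/\ve)$ sites and edges. By \eqref{ysite} and \eqref{pathder}, the other derivatives contribute at most
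\[
C\bigl(\ve\alpha^{-2}+g^2+\alpha^2(g^2/\ve)^2\bigr)=o(\ve)
\]
to \eqref{key2}. So $\E\omega^2=o(\ve)$. By Lemma \ref{timesum}(a), the lemma holds with $\alpha\sum_{s<t}P(\psi_s^*\psi_{s+1})$ on the left side.

Since $P$ vanishes on Hermitian matrices,
\[
\sum_{s<t}P(\psi_s^*\psi_{s+1})-P(\psi_0^*\psi_t)=\sum_{s<t}P\Bigl(\Bigl(\frac{\psi_s+\psi_{s+1}}2-\psi_0\Bigr)^*(\psi_{s+1}-\psi_s)\Bigr).
\]
By \eqref{psi}, Lemma \ref{area} applies to the coordinates of $\psi$ with $\sigma=C/\alpha$. So $\alpha$ times this difference tends to zero in probability. It is also bounded in $L^2$: write $P(\psi_s^*\psi_t)=P(\psi_s^*(\psi_t-\psi_s))$, and use \eqref{psi} and Lemma \ref{timesum}(a). Hence it tends to zero in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curv} for $d=2$]
Let $\Gamma_1(t,n)$ be the product of $V$ along the path from the origin to $(t,n)$ that moves first in direction $1$ and then in direction $2$. Define $\Gamma_2$ using the opposite order, and put $\Theta_i=\alpha P(\Gamma_i)$. Write $\phi_o=\phi(0,0)$. Then $\phi_o^*\psi_t=\sum_np(n)\Gamma_1(t,n)$. Moreover, $\|\psi_t-\phi_o\|_2\to0$ by Lemma \ref{order}, and $\|\psi_t-\psi_0\|_2\le C/\alpha$ by \eqref{psi}. So we may replace $\alpha P(\psi_0^*\psi_t)$ by $\alpha P(\phi_o^*(\psi_t-\psi_0))$ in Lemma \ref{twod}. This gives the first identity below. The second follows by exchanging the two directions.
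\begin{align}
\sum_np(n)\bigl(\Theta_1(t,n)-\Theta_1(0,n)-I_1(t,n)-F(t,n)\bigr)&=o(1),\label{a1}\\
\sum_tp(t)\bigl(\Theta_2(t,n)-\Theta_2(t,0)-I_2(t,n)+F(t,n)\bigr)&=o(1).\label{a2}
\end{align}

Now fix a short $n_0$, and take $p$ supported on $n\ge n_0$. Let $u_t=U_{0\to n_0}(t)$ and $\tilde\psi_t=u_t^*\psi_t$. This is the analogue of $\psi_t$ based at $n_0$. Apply Lemma \ref{twod} to both $\psi$ and $\tilde\psi$ and subtract, to get
\[
\alpha P\bigl(\psi_0^*(I-u_0u_t^*)\psi_t\bigr)=F(t,n_0)+o(1).
\]
On the other hand,
\[
(\Gamma_1-\Gamma_2)(t,n_0)=\phi_o^*(I-u_0u_t^*)\phi_o\Gamma_1(t,n_0).
\]
Lemma \ref{loops} gives $\|I-u_0u_t^*\|_2\le C/\alpha$. Using Lemma \ref{order} for the other factors, we conclude that
\begin{equation}\label{a3}
\Theta_1(t,n_0)-\Theta_2(t,n_0)=F(t,n_0)+o(1).
\end{equation}

Let $f=f_1\otimes f_2$ be scalar, smooth and compactly supported. After a lattice translation, we may assume that its support lies inside the positive quadrant. Put $h=\nabla_1^*\nabla_2^*(f(\ve\,\cdot))=q_1\otimes q_2$. Each $q_i$ has sum zero, is $O(\ve)$, and is supported on short integers. So it is a bounded multiple of a difference of two admissible vectors. Summing \eqref{a1}, \eqref{a2} and \eqref{a3} against $h$ gives $\sum h\,(I_1-I_2+F)=o(1)$. Since $\nabla_1\nabla_2(I_1-I_2+F)=-W_{12}$, this says that $\ve^{-1}W_{12}[fT]\to0$ in $L^1$. Such functions $fT$ span a dense subspace of the Schwartz space, and \eqref{sharp} extends the result to all test functions.
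\end{proof}

\subsection{Proof of Theorem \ref{main}: convergence}\label{suffsec}
By Proposition \ref{curv}, summation by parts and \eqref{sharp},
\[
Y_{ij}[f]-X_i[\partial_jf]+X_j[\partial_if]\to0\quad\text{in } L^1 .
\]
Hence $\Lambda(u)-X[Q_1u]\to0$ in $L^1$ for every elementary $u$. Let $u$ be a linear combination of elementary forms, and let $\varphi_\ve(s)=\E e^{\I sX[Q_1u]}$. Proposition \ref{sd}, applied to each summand with $h=Q_1u$, gives
\[
\varphi_\ve'(s)=-s(u,Q_1u)\varphi_\ve(s)+o(1),
\]
locally uniformly in $s$. So $X[f]$ converges to a centered Gaussian of variance $(f,Q_1^{-1}f)$ when $f=Q_1u$. The forms $u$ are dense in the Schwartz space, and $Q_1$ is continuous and onto. By \eqref{zx}, the convergence extends to $Z(f)$ for every $f$. \qed

\subsection{Proof of Theorem \ref{main}: necessity}\label{necsec}
We first record a bound on conditional densities. Take all the $\phi_x$ to be independent Haar variables, independent of $V$, and set $U_{(x,y)}=\phi_xV_{(x,y)}\phi_y^*$. On the torus this recovers \eqref{model}. The local conditional laws of $\phi$ are continuous in the conditioning, so they persist in the limit. Thus, given $U$ and the remaining spins, the $\phi_x$ on any finite set of non-adjacent sites are independent, with densities between $e^{-C_1\alpha^2}$ and $e^{C_1\alpha^2}$. In particular, $V_\gamma$ has a density in this range whenever $\gamma$ has distinct endpoints.

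Now suppose that $\alpha$ is bounded along a subsequence. For $\omega=\sum_yb(y)\ip{T,X_1(0,y)}$, the first inequality in \eqref{key1} reads
\[
\E\omega^2\le\sum_yb(y)^2\,\E\ip{\phi_yT,\phi_y'T}=\Bigl(1-\frac12\E\|(V_e-I)T\|^2\Bigr)\sum_yb(y)^2 .
\]
By the lower bound on the density of $V_e$, the bracket is at most a constant $\kappa<1$. Let $u$ be an elementary form in direction $1$. Its cell averages also have product form, with a nonnegative time factor. So Lemma \ref{timesum}(a) gives $\E Z(u)^2\le\kappa(u,u)$. If $Z$ converged to the Proca field, Fatou's lemma would give $(u,Q_1^{-1}u)\le\kappa(u,u)$. This is false for $u(\cdot/M)$ when $u\ne0$ and $M$ is large, because the symbol of $Q_1$ tends to the identity at zero frequency. \qed

\subsection{Proof of Theorem \ref{chartthm}}
We begin with the usual Gaussian domination bound \cite{FSS}. Let $x,x'$ be as in Lemma \ref{rp}(b), and let $\eta$ be a real standard Gaussian vector. For real $\lambda$,
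\[
\E e^{\lambda\cdot(x'-x)-|\lambda|^2/2}=\E_\eta\Bigl[e^{-\I\eta\cdot\lambda}\,\E\bigl(e^{|x'-x|^2/2+\I\eta\cdot(x'-x)}\bigr)\Bigr].
\]
The inner expectation is nonnegative by Lemma \ref{rp}(b), so the right side is at most its value at $\lambda=0$, which is $1$. Hence $\alpha\|V_e-I\|$ is uniformly sub-Gaussian.

Let $\chi_0$ be the series \eqref{chart} truncated at degree $n_0=\lfloor c_2\alpha^2\rfloor$, where $c_2$ is a small constant. For a temporal edge, $B=(\phi^*\phi'-\phi'^*\phi)/2$, and its odd powers are odd polynomials. Under the shift in Lemma \ref{key}, the increment of $\ip{T,c_nB^n}$ is at most $C^n(\|B\|+|\zeta|/\alpha)^n$, where $\zeta$ is the Gaussian block at that site. This has $L^2$ norm at most $(C\sqrt n/\alpha)^n$. If $c_2$ is small enough, then
\[
\alpha\sum_{3\le n\le n_0}(C\sqrt n/\alpha)^n\le C\alpha^{-2}.
\]
Given $\Xi$, the increments at different sites are independent and centered. So \eqref{key1} and Lemma \ref{timesum}(b) show that the components of $\alpha(\chi_0-P)(V_{(x,x+e_i)})$ have spectral density $O(\alpha^{-4})$. Therefore $Z^{\chi_0}(f)-Z(f)\to0$ in $L^2$. This settles the polynomial case.

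In general, let $\rho=\|(\chi-\chi_0)(V_e)\|$. For a small constant $\delta$, we have $\rho\le e^{-n_0}$ when $\|V_e-I\|\le\delta$. The complementary event has probability at most $Ce^{-c_3\alpha^2}$, for some $c_3>0$. By the density bound of Subsection \ref{necsec}, $\E\rho^{s_0}\le e^{C\alpha^2}$ for some $s_0>0$. H\"older's inequality then gives $s\in(0,1)$ and $c_4>0$ such that $\E\rho^s\le Ce^{-c_4\alpha^2}$. Since $t\mapsto t^s$ is subadditive,
\[
\E|Z^\chi(f)-Z^{\chi_0}(f)|^s\le C\alpha^s\ve^{-d}e^{-c_4\alpha^2}.
\]
This tends to zero when $\alpha^2\ge C_0\log(1/\ve)$ and $C_0>d/c_4$. \qed

\subsection{Proof of Theorem \ref{failthm}}
Identify $\fg$ with $\R$, so that $\chi(e^{\I t})=2\tan(t/2)$. Let $f=f_1dx_1$, where $f_1$ is compactly supported and equals $1$ on $[-2,2]^d$. Let $\mathcal S$ be the set of even sites $x$ with $\ve x\in[-1,1]^d$. In the setting of Subsection \ref{necsec}, condition on everything except the spins $\phi_x=e^{\I\vartheta_x}$, $x\in\mathcal S$. Then $Z^\chi(f)$ is a constant plus $\alpha\ve^{d/2}\sum_{x\in\mathcal S}\tau_x$, where the variables
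\[
\tau_x=2\tan\frac{a_x+\vartheta_x}2+2\tan\frac{b_x-\vartheta_x}2=\frac{2\sin\frac{a_x+b_x}2}{\cos\frac{a_x+\vartheta_x}2\cos\frac{b_x-\vartheta_x}2}
\]
are conditionally independent. The angles $a_x,b_x$ are determined by the conditioning, and $e^{\I(a_x+b_x)}$ is the product of $V$ along the straight path from $x-e_1$ to $x+e_1$.

Call $x$ good if $|\sin\frac{a_x+b_x}2|\ge e^{-2C_1\alpha^2}$. By the density bound, the expected proportion of sites that are not good is at most $Ce^{-C_1\alpha^2}$. So, with probability tending to one, at least half of the sites are good.

Resample the $\vartheta_x$ independently from their conditional laws. This produces $\tau_x'$ and a variable $Z'$ with the same law as $Z^\chi(f)$. For good $x$ and large $\lambda$, the set of angles where $|\tau_x|\ge2\lambda$ has measure at least $e^{-2C_1\alpha^2}/(C\lambda)$. The set where $|\tau_x'|\le\lambda$ has measure at least $1/C$. So the conditional probability that $|\tau_x-\tau_x'|\ge\lambda$ is at least $e^{-4C_1\alpha^2}/(C\lambda)$.

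Fix $M>0$ and take $\lambda=M/(\alpha\ve^{d/2})$, which tends to infinity. If $c_1=d/(16C_1)$ and half of the sites are good, the sum of these probabilities is at least $\ve^{-d/4}/(CM)$, which diverges. The differences $\tau_x-\tau_x'$ are conditionally independent and symmetric. L\'evy's inequality therefore gives
\[
\pp(|Z^\chi(f)-Z'|\ge M)\ge\frac12\,\pp\Bigl(\max_{x\in\mathcal S}|\tau_x-\tau_x'|\ge\lambda\Bigr)\to\frac12 .
\]
Since $M$ is arbitrary, $Z^\chi(f)$ is not tight. \qed

\end{document}
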